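# Improved Lower Bounds on the Capacity of the Binary Deletion Channel via Exchangeable Runs and Random Bursts

Claude

*Autonomous unpublished manuscript*

**Abstract.** At high deletion probability $d$, the best known lower bounds on the capacity $C(d)$ of the binary deletion channel use inputs with independent run lengths. We improve them in two ways. First, inside a stretch of equal runs the possible locations of the deleted runs are nearly exchangeable. This gives a correction to the Drinea–Mitzenmacher functional that involves only one-dimensional laws. Second, we interrupt the runs with bursts of uniformly random bits and convey information through the positions and durations of the bursts. The output runs are then dependent, and we bound the cost of locating the bursts by a randomized marking argument. Evaluating the resulting functional gives $C(d)>0.132(1-d)$ bits for every $d<1$, compared with the coefficient $0.1221$ of Rubinstein and Con. It also improves the bounds of Khodaiemehr, Feng, and Duman by $3.6\%$ to $4.6\%$ at each of their tabulated values $d\ge0.75$.

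## I. Introduction

The binary deletion channel removes each transmitted bit independently with probability $d$ and delivers the remaining bits with no indication of the gaps. Dobrushin [1] showed that its capacity is
$$C(d)=\lim_{n\to\infty}\frac1n\max_{p_{X^n}}I(X^n;Y).\tag{1}$$
No formula for this limit is known. The ratio $C(d)/(1-d)$ is nonincreasing [2], so a lower bound on its limit at $d=1$ holds for every $d$.

Drinea and Mitzenmacher (DM) [3] derived an achievable rate for inputs with i.i.d. run lengths by grouping the input runs that merge into one output run. A reduction to a Poisson channel gave $C(d)>0.1185(1-d)$ [4], and Rubinstein and Con [5] raised the coefficient to $0.1221$. Kirsch and Drinea [6] showed that the DM rate omits the uncertainty about the grouping that remains when input and output are both known. Venkataramanan, Tatikonda, and Ramchandran [7] bounded a related uncertainty for Markov inputs.

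Khodaiemehr, Feng, and Duman [8] extended the bound of [7] to all run-length laws of finite support, enlarged its correction term, and optimized both functionals numerically. Papailiopoulos [9] gave a computer-assisted enclosure of $C(d)$. For independent runs he estimates the Kirsch–Drinea term on finite windows, by a method that he credits to Chen. His lower bounds are the stronger ones at intermediate $d$, and those of [8] are stronger at $d=0.8$ and $d=0.9$. Aghajan and Duman [10] sharpened the transfer from the Poisson channel and proved that it is asymptotically lossless.

This paper makes three contributions.

1. *Exchange penalty.* We bound the Kirsch–Drinea term from below on whole stretches of equal runs, with any number of deleted runs in each (Lemma 4). Stretches of runs of length one play a related role in the small-$d$ analysis of [11].
2. *Inputs with bursts.* We prove an explicit lower bound for inputs in which runs are interrupted by strings of random bits (Theorem 1). These inputs do not have independent run lengths. Without bursts, the bound is the DM functional plus the exchange penalty.
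3. *New bounds.* We obtain $C(d)>0.132(1-d)$ for all $d<1$, and larger bounds at $d=0.75$, $0.8$, $0.85$, and $0.9$ (Theorem 2).

We do not improve on [9] for $d\le0.7$.

Section II defines the inputs. Sections III and IV prove the general bound. Section V describes its evaluation, and Section VI gives the results. Section VII lists open problems, and Section VIII concludes.

## II. Model and Burst Inputs

Entropies are in nats, and $C(d)$ is in bits. We write $\bar d=1-d$, $h$ for the binary entropy, $*$ for convolution, and $\mathbf 1_0$ for the unit mass at $0$. The function
$$\phi(x,y)=(x+y)\ln(x+y)-x\ln x-y\ln y$$
is concave, homogeneous of degree one, increasing in each argument, and at most $2\sqrt{xy}$.

### A. Burst inputs

A *solid* is a constant string with a size $n\in\{1,2,\dots\}$. We realize solids in one of two ways.

- *Binomial.* For a fixed integer $b$, a solid of size $n$ has $bn$ bits. Its number of survivors has the law $\beta_n=\mathrm{Bin}(bn,\bar d)$. We put $a=b\bar d$.
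- *Poisson.* For a fixed $a>0$, a solid of size $n$ has a $\mathrm{Poi}(an/\bar d)$ number of bits, as in [4]. Then $\beta_n=\mathrm{Poi}(an)$.

In both cases $\beta_n*\beta_r=\beta_{n+r}$ and $\beta_n(0)=\delta^n$, where $\delta=\beta_1(0)$. Let $\beta_0=\mathbf 1_0$, and let $\beta_n^+$ be $\beta_n$ conditioned to be positive.

A *burst* of duration $T$ is a string of $\mathrm{Poi}(T/\bar d)$ independent uniform bits. Its survivors are $\nu\sim\mathrm{Poi}(T)$ independent uniform bits.

**Definition 1 (Burst input).** Fix $\kappa,g\in[0,1)$, a measure $P$ of mass $1-\kappa$ on $\{1,2,\dots\}$, a law $Q$ on $\{2,3,\dots\}$, and a law for $T$, all with exponential tails. In the binomial case take $\kappa=0$. The input consists of $N$ independent *draws*.

- With probability $P_n$, a draw is a *plain* solid of size $n$.
- With probability $\kappa$, it is a chain flank–burst–flank. The chain is repeatedly extended, each time with probability $g$, by another burst and flank. *Flanks* are solids with i.i.d. sizes of law $Q$, and the durations are i.i.d.

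Adjacent solids have opposite symbols. The symbol of a flank that follows a burst is an independent uniform bit.

Let $X$ record the sizes, types, symbols, and durations, and let $Y$ be the output. The *rate* of a kind of event is its expected number of occurrences divided by $N$, as $N\to\infty$. All such limits below exist by the renewal–reward theorem. Bursts have rate $\lambda=\kappa/(1-g)$, and output bits have rate
$$\mu=a\sum_n nP_n+\lambda\Big[(2-g)\,a\sum_n nQ_n+\mathbb E T\Big].$$

**Lemma 1 (Variable length).** $C(d)\ln2\ge\bar d\,\liminf_N I(X;Y)/(N\mu)$.

*Proof.* The transmitted string $S$ has a length $L$ with mean $N\mu/\bar d$, so $H(L)=O(\ln N)$. By data processing and (1), for every $\epsilon>0$,
$$I(X;Y)\le H(L)+I(S;Y\mid L)\le O(\ln N)+(C(d)\ln2+\epsilon)\,\mathbb EL+O_\epsilon(1).$$
Divide by $N$ and let $\epsilon\to0$. ∎

### B. Deletions at the level of runs

Scan the draws from left to right.

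- If the current draw is a plain solid with no survivor, it forms a *pair* with the first solid of the next draw. The scan resumes after that draw.
- Otherwise the first solid of the current draw is a *single*, and the scan moves to the next draw.

Flanks that follow a burst are also singles. Let $A$ be the resulting partition into singles and pairs.

A *group* is a single together with the pairs that precede the next single. All survivors of a group have the same symbol. For $\kappa=0$ these are the groups of [3]. The left or right *state* of a group is $G$ if a burst adjoins it on that side, and $F$ otherwise.

Among the survivors of a burst, the longest prefix that repeats the symbol of the left flank is the left *overhang*. The right overhang is defined in the same way. What remains is the *core*, of length $M$. The two overhangs overlap only when both flanks and all survivors have the same symbol. We call such a burst *degenerate*, even if it has no survivor, and set $M=0$.

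The *count* $K$ of a group is its number of survivors plus the lengths of the adjoining overhangs. Let $Y'$ list, in order, the counts of the groups and the run lengths of the cores, with an entry $\star$ for each degenerate burst. Apart from zero counts and degenerate bursts, $Y'$ is the run-length description of $Y$. Let the *labelling* $\Lambda$ specify which entries belong to cores and where the empty cores lie.

The scan may begin with pairs or end with an unfinished pair. These end pieces have bounded entropy and are absorbed in the $o(N)$ terms below.

**Lemma 2 (Bursts).**

1. Each overhang has the law $\gamma$ given by $\gamma(\{j,j+1,\dots\})=2^{-j}\Pr[\nu\ge j]$.
2. Given $T$, the length $M$ has the law of $(\nu-J-J')^+$, where $J,J'$ are independent with $\Pr[J=j]=2^{-j-1}$. Given $M=m\ge1$, the run lengths of the core form a uniform composition of $m$.
3. A burst is degenerate with probability $e_\star=\mathbb E\,2^{-\nu-1}$. It is nondegenerate with an empty core with probability $e_0=\mathbb E\,(\nu+1)2^{-\nu-1}$.
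4. The expected number of core runs of length $k$ is $c_k=2^{-k-1}\,\mathbb E(\nu-k+1)^+$.

*Proof.* Adjoin the two flank symbols to the $\nu$ survivors. The $\nu+1$ consecutive differences of this string are independent uniform bits, and the core runs are its runs other than the first and the last. Part 1 follows.

A composition of $m\ge1$, together with a division of $j=\nu-m$ between the overhangs, fixes all the differences. Hence
$$\Pr[M=m\mid\nu]=(j+1)2^{m-1}2^{-\nu-1}=(j+1)2^{-j-2}=\Pr[J+J'=j],$$
which gives Part 2. The events in Part 3 correspond to no change of symbol and to exactly one change. A core run of length $k$ has $(\nu-k+1)^+$ possible positions and fixes $k+1$ differences, which gives Part 4. ∎

We write $p_m=\Pr[M=m]$.

### C. Renewal weights

For a measure $x$ on sizes let $\tilde x=\sum_nx_n\beta_n$. Following [8], define
$$D=\sum_nP_n\delta^n,\qquad\Psi=\sum_{i\ge0}D^iP^{*i},$$
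and put $u=P*\Psi$ and $v=Q*\Psi$. These satisfy the recursions $u=P+DP*u$ and $v=Q+DP*v$.

Let $\omega_{st}(k)$ be the rate of groups with left state $s$, right state $t$, and count $k$. Let $\rho_s$ be the rate of groups with left state $s$.

**Lemma 3 (Rates of groups).** We have $\rho_F=(1-D)/(1+D)$, $\rho_G=\lambda$, and
$$\begin{aligned}
\omega_{FF}(k)&=(1-D)^2\,\tilde u(k)\quad(k\ge1),\qquad\omega_{FF}(0)=0,\\
\omega_{FG}=\omega_{GF}&=\kappa(1-D)\,\tilde v*\gamma,\\
\omega_{GG}&=(\lambda g\,\tilde Q+\kappa^2D\,\tilde Q*\tilde v)*\gamma*\gamma .
\end{aligned}$$
The rate-weighted entropy of the count given the group is $\mathcal K=\mathcal K_F+\mathcal K_G$, where
$$\begin{aligned}
\mathcal K_F={}&\rho_F\sum_{n\ge1,\,r\ge0}P_n(1-\delta^n)\Psi_r\,H(\beta_n^+*\beta_r),\\
\mathcal K_G={}&\sum_n\Big[\frac{\kappa Q_n}{1+D}+\kappa(1-D)v_n\Big]H(\beta_n*\gamma)\\
&+\frac{\kappa D}{1+D}\sum_{n,r}P_n(1-\delta^n)v_r\,H(\beta_n^+*\beta_r*\gamma)\\
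&+\sum_n(\lambda gQ+\kappa^2D\,Q*v)_n\,H(\beta_n*\gamma*\gamma).
\end{aligned}$$

*Proof.* A step of the scan uses two draws with probability $D$, and one draw otherwise. Steps therefore have rate $1/(1+D)$, which gives $\rho_F$.

Record a pair by the size of its second member. A pair ending in a plain solid has weight $DP$, and a sequence of such pairs has weight $\Psi$. A pair ending in a flank has weight $D\kappa Q$. A group ends in state $F$ when the next step yields a single, which has probability $1-D$.

A plain single has count weight $\tilde P-D\mathbf 1_0$. Since $\Psi=\mathbf 1_0+Du$,
$$(\tilde P-D\mathbf 1_0)*\tilde\Psi=(1-D^2)\tilde u-D\mathbf 1_0.\tag{2}$$
Multiplying by $(1-D)/(1+D)$ gives $\omega_{FF}$.

A group with states $FG$ is either a lone flank, or a plain single followed by pairs of which the last ends in a flank. Hence
$$\omega_{FG}=\frac{\kappa}{1+D}\,\tilde Q*\big[\mathbf 1_0+D(\tilde P-D\mathbf 1_0)*\tilde\Psi\big]*\gamma .$$
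By (2), the bracket equals $(1-D^2)\tilde\Psi$.

Inner flanks of chains have rate $\lambda g$, and last flanks have rate $\kappa$. A group that starts at a last flank ends in $F$ with weight $(1-D)v$ and in $G$ with weight $D\kappa\,Q*v$. This gives $\omega_{GF}$ and $\omega_{GG}$.

The overhangs of a group come from distinct bursts and are independent of its solids. The same enumeration therefore gives $\mathcal K$. ∎

## III. The Exchange Penalty

Fix integers $r,\tau\ge1$ and sizes $y,z\ge2$. Let $\mathbf t=(t_0,\dots,t_r)$ be a random vector of nonnegative integers with sum $\tau$. Its probability is proportional to $1$ if $t_r=0$ and to $1-\delta$ otherwise, so the normalizing constant is
$$Z_{r,\tau}=\binom{r+\tau-1}{\tau}+(1-\delta)\binom{r+\tau-1}{\tau-1}.$$
Given $\mathbf t$, let $K_0,\dots,K_r$ be independent with
$$K_0\sim\beta_y^+*\beta_{t_0},\qquad K_i\sim\beta_1^+*\beta_{t_i}\ \ (0<i<r),\qquad
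K_r\sim\begin{cases}\beta_z^+,&t_r=0,\\ \beta_z^+*\beta_1^+*\beta_{t_r-1},&t_r\ge1.\end{cases}\tag{3}$$
With $\bar P_y=(P_y+\kappa Q_y)(1-\delta^y)$, define
$$\Xi=\sum_{r,\tau\ge1}\ \sum_{y,z\ge2}\bar P_y\bar P_z\,P_1^{\,r+2\tau-1}\,\delta^\tau(1-\delta)^{r-1}Z_{r,\tau}\Big[H(\mathbf t)-\sum_{i=0}^rI(t_i;K_i)\Big]^+.\tag{4}$$

**Lemma 4 (Exchange penalty).** $H(A\mid X,Y',\Lambda)\ge N\Xi-o(N)$.

*Proof.* *Step 1: stretches.* A *stretch* is a maximal sequence of $\ell$ consecutive plain solids of size $1$. Its two neighbours are solids of sizes $y,z\ge2$. Call the stretch *good* if both neighbours have a survivor. Good stretches with given $(y,\ell,z)$ have rate $\bar P_yP_1^\ell\bar P_z$.

Neither neighbour of a good stretch is the first member of a pair. The scan therefore starts afresh at the stretch, and again after the right neighbour. The $\ell+1$ solids formed by the stretch and its right neighbour are divided into $\tau$ pairs and $r=\ell+1-2\tau$ singles.

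Let $r\ge1$. Write $t_0$ for the number of these pairs before the first single, and $t_i$ for the number directly after the $i$th single.

*Step 2: the local law.* Each pair has probability $\delta$, and each single of size $1$ has probability $1-\delta$. The right neighbour is a single exactly when $t_r=0$, and it is already known to have a survivor. Thus a given $\mathbf t$ has probability $\delta^\tau(1-\delta)^{r-1}$, multiplied by $1-\delta$ if $t_r\ge1$. Conditionally on $\tau$, the vector $\mathbf t$ has the law defined above.

The stretch and its neighbours contribute survivors to $r+1$ consecutive groups. Given $\mathbf t$, these contributions come from disjoint sets of solids and have the laws (3). By conditional independence,
$$H(\mathbf t\mid K_0,\dots,K_r)\ge H(\mathbf t)-\sum_{i=0}^rI(t_i;K_i).\tag{5}$$

*Step 3: adding over stretches.* Condition on which stretches are good and on their values of $\tau$. Their vectors $\mathbf t$ are then functions of $(X,A)$. Expand the joint entropy of these vectors by the chain rule.

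In the term for one stretch, reveal in addition its $K_0,\dots,K_r$ and the survivors of all bursts. Reveal also the survivor counts of all solids outside the stretch and its two neighbours.

These data determine $Y'$ and $\Lambda$. They also determine the goodness and the vector $\mathbf t$ of every other stretch. Indeed, another stretch depends on the two neighbours only through the fact that each has a survivor.

Given $X$, the outside data are independent of the counts inside. The term is therefore at least $H(\mathbf t\mid K_0,\dots,K_r)$. Apply (5), and sum with the rates found in Steps 1 and 2. ∎

For one deleted run, $H(\mathbf t)$ is close to $\ln\ell$. A correction that compares only two adjacent locations cannot capture this growth.

## IV. The Functional for Burst Inputs

### A. Decomposition

Adjoining $Y'$ and then $\Lambda$ to the output gives
$$I(X;Y)\ge I(X;Y',\Lambda)-H(\Lambda\mid Y')-H(Y'\mid Y).\tag{6}$$
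Lemmas 5, 6, and 7 bound the three terms in order.

### B. The information when the labelling is known

Define
$$\mathcal H=\sum_{s,t,k}\omega_{st}(k)\ln\frac{\rho_s}{\omega_{st}(k)},\qquad
\mathcal T=\frac{\sum_nP_nh(\delta^n)}{1+D},\qquad
\mathcal B=\lambda\big(\ln2+I(T;M)\big).$$

**Lemma 5.** $I(X;Y',\Lambda)\ge N(\mathcal H-\mathcal K-\mathcal T+\Xi+\mathcal B)-o(N)$.

*Proof.* Let $\Sigma$ record the sizes and types of the solids and the places of the bursts. Let $\pi$ record, for each burst, whether its two flanks have the same symbol. They do exactly when the burst has an odd number of entries in $Y'$. Thus $(Y',\Lambda)$ determines $\pi$, and it also determines the core lengths.

Given $\Sigma$, the bits of $\pi$ are uniform, and the durations are i.i.d. and independent of $\pi$. Mutual information is superadditive over independent inputs, so
$$I(X;Y',\Lambda)\ge H(\Sigma)-H(\Sigma\mid Y',\Lambda)+N\mathcal B-o(N).$$
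By the chain rule,
$$H(\Sigma)-H(\Sigma\mid Y',\Lambda)=\big[H(\Sigma,A)-H(\Sigma,A\mid Y',\Lambda)\big]-H(A\mid\Sigma)+H(A\mid\Sigma,Y',\Lambda).$$

The last term is at least $N\Xi-o(N)$ by Lemma 4. Given $\Sigma$ and the earlier steps, a step of the scan at a plain solid of size $n$ produces a pair with probability $\delta^n$. Hence $H(A\mid\Sigma)=N\mathcal T+o(N)$.

The pair $(\Sigma,A)$ is equivalent to the sequence of groups. Given its left state $s$, a group $\Gamma$ is independent of the earlier groups. Therefore
$$H(\Sigma,A)=N\sum_s\rho_sH(\Gamma\mid s)+o(N).$$
Given $(Y',\Lambda)$, describe each group by its conditional law given its count $K$ and its two states. Gibbs's inequality gives
$$H(\Sigma,A\mid Y',\Lambda)\le N\sum_s\rho_sH(\Gamma\mid K,t,s)+o(N).$$
Up to $o(N)$, the bracket is thus at least
$$N\sum_s\rho_s\big[H(K,t\mid s)-H(K\mid\Gamma,s)\big]=N(\mathcal H-\mathcal K).\qquad∎$$

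### C. The cost of locating the bursts

Fix numbers $\eta_k\in(0,1)$ for $k\ge1$, and put $\eta_0=1$. Let
$$\omega_G=\omega_{FG}+\omega_{GF}+\omega_{GG},\qquad
\sigma(k)=\frac{\omega_{FF}(k)}{\rho_F}(1-\eta_k),\qquad
\bar\eta=1-\sum_k\sigma(k).$$
Put $U_{0,0}=\lambda e_0$ and $V_{0,0}=\rho_F\bar\eta^2$. For $1\le r\le m$, put
$$U_{r,m}=\lambda p_m2^{1-m}\binom{m-1}{r-1},\qquad V_{r,m}=\rho_F\bar\eta^2\,\sigma^{*r}(m).$$
Finally, define
$$\mathcal M=\sum_{k\ge1}\Big[\omega_G(k)\ln\frac1{\eta_k}+\lambda c_k\ln\frac1{1-\eta_k}\Big],\qquad
\mathcal W=\sum_{r,m}\phi(U_{r,m},V_{r,m}).$$

**Lemma 6 (Marking bound).** $H(\Lambda\mid Y')\le N(\mathcal M+\mathcal W)+o(N)$.

*Proof.* *Step 1: marks.* Mark every group that adjoins a burst, and mark no entry of a core and no $\star$. Mark each remaining group independently, with probability $\eta_k$ if its count is $k$. If $R$ is the sequence of marks, then
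$$H(\Lambda\mid Y')=H(R\mid Y')-H(R\mid\Lambda,Y')+H(\Lambda\mid R,Y').\tag{7}$$
This accounting is that of bits-back coding [12].

Bound $H(R\mid Y')$ by the cross-entropy of the model that marks each entry $k$ independently with probability $\eta_k$ and never marks $\star$. A group with states $FF$ and count $k$ contributes $h(\eta_k)$ to this cross-entropy. It contributes the same amount to $H(R\mid\Lambda,Y')$, so these terms cancel. By Lemmas 2 and 3, the other entries contribute $N\mathcal M+o(N)$.

*Step 2: words.* A *word* is the possibly empty sequence of entries between two consecutive marks. Every word either is the whole record of one burst or consists of groups with states $FF$. Given $(R,Y')$, the labelling therefore amounts to one binary decision per word. The word $\star$ needs no decision.

Classify the other words by their number of entries $r$ and their sum $m$. By Lemma 2, the cores in class $(r,m)$ have rate $U_{r,m}$.

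Groups with right state $F$ have rate $\rho_F$, and the unmarked ones among them have rate $\rho_F(1-\bar\eta)$. So marked groups with right state $F$ have rate $\rho_F\bar\eta$. From state $F$, independently of the past, the next group is unmarked with count $k$ with probability $\sigma(k)$. It is marked with probability $\bar\eta$. Hence the words of class $(r,m)$ that are not cores have rate $V_{r,m}$.

Describe each decision using the probability $U_{r,m}/(U_{r,m}+V_{r,m})$. This bounds the last term of (7) by $N\mathcal W+o(N)$. ∎

### D. Zero counts and degenerate bursts

Let $\varepsilon=\lambda e_\star+\omega_G(0)$, and let $\bar\nu$ be the mean of $\nu$ in a degenerate burst. Put
$$\mathcal E=\phi(\mu,\varepsilon)+\varepsilon\ln2+\lambda e_\star\,\phi(1,\bar\nu).$$

**Lemma 7.** $H(Y'\mid Y)\le N\mathcal E+o(N)$.

*Proof.* Insert a separator into $Y$ at each group of count zero. After the survivors of each degenerate burst, insert $\star$ and a second copy of those survivors. The resulting string determines $Y'$.

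The number $j$ of insertions has mean $N\varepsilon+o(N)$ and entropy $O(\ln N)$. Their positions cost at most $\ln\binom{|Y|+j}{j}\le\phi(|Y|,j)$. By concavity, the mean of this cost is at most $N\phi(\mu,\varepsilon)+o(N)$.

The type of an insertion costs $\ln2$. A copy is determined by its length, since it repeats the preceding symbol. A nonnegative integer with mean $\bar\nu$ has entropy at most $\phi(1,\bar\nu)$. ∎

### E. The bound

**Theorem 1.** For every $0<d<1$, every burst input, and every choice of $(\eta_k)$,
$$C(d)\ \ge\ \frac{1-d}{\mu\ln2}\,\big(\mathcal H-\mathcal K-\mathcal T+\Xi+\mathcal B-\mathcal M-\mathcal W-\mathcal E\big).\tag{8}$$
If $\kappa=0$, the last four terms may be omitted.

*Proof.* Insert Lemmas 5–7 into (6) and apply Lemma 1. If $\kappa=0$, then $\mathcal B=0$, the labelling is trivial, and $Y'$ is a function of $Y$ up to the end pieces. ∎

For $\kappa=0$, the terms $\mathcal H-\mathcal K-\mathcal T$ give the DM functional. In the Poisson realization, neither $\mu$ nor the bracket in (8) depends on $d$.

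## V. Choice of Parameters and Evaluation

### A. Parameters

*Poisson input.* Take $a=9/4$, $\kappa=0.045$, and $g=0.1$. Let $T-9$ be exponential with mean $8$. The nonzero weights are
$$P_1=0.53,\quad P_3=0.225,\quad P_n=0.054\,(0.73)^{n-5}\ \ (n\ge5),$$
$$Q_3=0.4,\quad Q_n=0.162\,(0.73)^{n-5}\ \ (n\ge5).$$
Take $(\eta_1,\dots,\eta_7)=(0.001,\,0.007,\,0.06,\,0.14,\,0.31,\,0.54,\,0.73)$, and $1-\eta_k=0.14\,(0.38)^{k-8}$ for $k\ge8$.

*Binomial inputs.* Take $\kappa=0$ and
$$P_1=0.55,\quad P_3=0.22,\quad P_n=0.0575\,(0.75)^{n-5}\ \ (n\ge5).$$
Use $b=7,9,13,20$ for $d=0.75,\,0.8,\,0.85,\,0.9$, respectively.

No optimality is claimed for these choices.

### B. Reduction to finite sums

The series $\mathcal H$, $\Xi$, and $H(M)$ have nonnegative terms, so truncation can only lower them. In $\Xi$ we keep $\tau\le2$ and $\ell=r+2\tau-1\le12$.

An integer random variable with variance at most $s$, where $s\ge1$, satisfies
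$$H\le\tfrac12\ln(2\pi es)+10^{-8}.\tag{9}$$
To see this, compare it with the discrete Gaussian law centred at its mean. By Poisson summation, the normalizer of that law is at most $\sqrt{2\pi s}\,\big(1+2\sum_{j\ge1}e^{-2\pi^2sj^2}\big)$.

For all five inputs, $\sum_nu_n1.28^n<12$. For the Poisson input, $\sum_nv_n1.28^n<13$. With (9), groups whose size index exceeds $100$ contribute less than $10^{-7}$ to $\mathcal K$. The terms of $\mathcal M$ decay geometrically.

By Lemma 2 and (9),
$$I(T;M)\ge H(M)-\tfrac12\,\mathbb E\ln\big(2\pi e(T+4)\big)-10^{-8}.\tag{10}$$

For the Poisson input, $V_{0,0}\le0.1805$ and
$$\sigma(k)\le0.128\binom{k+1}{2}(0.387)^{k-1}.$$
For $k\le8$ this follows from Table I. For $k>8$ it follows from the form of $\eta_k$, since $\tilde u(k)<0.04$ for $k\le20$ and $\sum_{k>20}\tilde u(k)<0.064$. Taking convolution powers gives
$$V_{r,m}\le0.1805\,(0.128)^r(0.387)^{m-r}\binom{m+2r-1}{3r-1},\tag{11}$$
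and we evaluate $\mathcal W$ with (11).

The right side of (11), summed over $r$, is at most $0.1805\,(1.2)^{-m}$. Also $p_m\le0.278\,(8/9)^m$ for $m\ge1$. Since $\phi(x,y)\le2\sqrt{xy}$, the terms with $m>80$ total less than $10^{-5}$.

### C. Values

For the Poisson input, $D=0.056126$, $\rho_F=0.893714$, $\lambda=0.05$, and $\mu=8.272417$. Table I lists the main sequences.

**Table I. Sequences for the Poisson input.**

| $k$ | $\tilde u(k)$ | $(\tilde v*\gamma)(k)$ | $p_k$ |
|---|---|---|---|
| 0 | – | 0.000236 | 0.008110 |
| 1 | 0.128282 | 0.001718 | 0.005888 |
| 2 | 0.149306 | 0.006300 | 0.009568 |
| 3 | 0.122640 | 0.015535 | 0.014854 |
| 4 | 0.086507 | 0.029071 | 0.021823 |
| 5 | 0.062522 | 0.044222 | 0.030143 |
| 6 | 0.050629 | 0.057301 | 0.039042 |
| 7 | 0.044042 | 0.065612 | 0.047467 |
| 8 | 0.038402 | 0.068543 | 0.054371 |
| total mass | 0.952784 | 1.056636 | 1 |
| $-\sum x\ln x$, $k\le20$ | 2.4261 | 2.5722 | 2.4878 |
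| $-\sum x\ln x$, $k>20$ | 0.3712 | 0.9678 | 0.9881 |

The terms of (8) break down as follows.

- In $\mathcal H$, the states $FF$ contribute $2.4948$. The states $FG$ and $GF$ together contribute $0.4448$, and $GG$ contributes more than $0.0290$.
- In $\mathcal K_F$, the terms with $r=0$ give $1.6541$ and the others give $0.1171$. Also $\mathcal K_G=0.2586$.
- The expectation term in (10) is $2.9127$, and $I(T;M)>0.5629$.
- The two parts of $\mathcal M/\lambda$ are $0.473$ and $0.446$.
- In $\mathcal W/\lambda$, the ranges $m\le5$, $6\le m\le10$, $11\le m\le15$, $16\le m\le20$, and $m>20$ give $0.335$, $0.414$, $0.243$, $0.100$, and $0.064$.

Table II lists the leading terms of $\Xi$, which total more than $0.0285$. The terms with $\tau=1$ and $9\le\ell\le12$ add more than $0.00098$. Those with $\tau=2$ add more than $0.00335$.

**Table II. Terms of (4) with $\tau=1$ for the Poisson input.** Weights are summed over $y,z$, and the informations are averaged over $y,z$.

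| $\ell$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| weight $\times10^3$ | 12.376 | 8.965 | 5.719 | 3.408 | 1.946 | 1.079 | 0.586 |
| $H(\mathbf t)$ | 0.692 | 1.097 | 1.385 | 1.608 | 1.791 | 1.945 | 2.079 |
| $\sum_iI(t_i;K_i)\le$ | 0.130 | 0.286 | 0.394 | 0.470 | 0.527 | 0.571 | 0.607 |

The arithmetic was done by hand, with five or six decimals in the main sums. The sequences $\tilde u$, $\tilde v*\gamma$, and $p$ were checked against their exact masses and means. Tails were summed from their geometric form. Entropies and informations involving long solids were evaluated from asymptotic expansions such as those of [13], and slowly varying terms were interpolated.

Unlike [8] and [9], we did not use interval arithmetic. The entries of Table III are rounded in the unfavourable direction by more than the estimated error, and the formulas above specify each of them for recomputation.

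## VI. Numerical Results

**Table III. The terms of (8), in nats per draw.**

| | Poisson | $d=0.75$ | $d=0.8$ | $d=0.85$ | $d=0.9$ |
|---|---|---|---|---|---|
| $\mathcal H\ge$ | 2.9684 | 2.3380 | 2.3642 | 2.4610 | 2.4845 |
| $\mathcal K\le$ | 2.0304 | 1.5872 | 1.6257 | 1.7114 | 1.7454 |
| $\mathcal T\le$ | 0.1710 | 0.2048 | 0.2054 | 0.1928 | 0.1935 |
| $\Xi\ge$ | 0.0328 | 0.0410 | 0.0420 | 0.0388 | 0.0395 |
| $\mathcal B\ge$ | 0.0628 | – | – | – | – |
| $\mathcal M\le$ | 0.0461 | – | – | – | – |
| $\mathcal W\le$ | 0.0581 | – | – | – | – |
| $\mathcal E\le$ | 0.0013 | – | – | – | – |
| bracket in (8) $\ge$ | 0.7571 | 0.5870 | 0.5751 | 0.5956 | 0.5851 |
| $\mu$ | 8.27242 | 5.3375 | 5.49 | 5.9475 | 6.1 |

**Theorem 2.** For every $0\le d<1$,
$$C(d)>0.132\,(1-d).$$
Moreover,
$$C(0.75)>0.0396,\qquad C(0.8)>0.0302,\qquad C(0.85)>0.02165,\qquad C(0.9)>0.0138 .$$

*Proof.* The case $d=0$ is trivial. For $0<d<1$, substitute the columns of Table III into (8). The first column gives $0.7571/(8.27242\ln2)>0.13203$. The other columns give at least $0.03966$, $0.03022$, $0.02167$, and $0.01383$. ∎

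Since $C(d)/(1-d)$ is nonincreasing [2], each of the four pointwise bounds also extends to smaller $d$.

**Table IV. Lower bounds on $C(d)$, in bits.**

| $d$ | [5] | [9] | [8] | This paper | Gain over [8] |
|---|---|---|---|---|---|
| 0.75 | 0.03759 | – | 0.03821 | **0.0396** | 3.6% |
| 0.80 | 0.02837 | 0.02884 | 0.02901 | **0.0302** | 4.1% |
| 0.85 | 0.01953 | – | 0.02070 | **0.02165** | 4.6% |
| 0.90 | 0.01237 | 0.01292 | 0.01322 | **0.0138** | 4.4% |
| 0.95 | 0.00610 | – | 0.00634 | **0.0066** | 4.1% |

A dash means that the table of representative values in [9] has no entry at that $d$.

The coefficient $0.132$ exceeds that of [5] by $8\%$. The enclosure of [9] also contains a bound linear in $1-d$. Its coefficient is at most $0.1293$, the normalized lower endpoint of that enclosure at $d=0.9$, so Theorem 2 improves it as well.

## VII. Discussion and Open Problems

### A. What remains open

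The natural goals are an improvement at every $d$ and the value of the limit at $d=1$. This paper reaches neither. Theorem 1 holds for all $d$, but we have no evaluation of it that beats [9] for $d\le0.7$. Combining Theorem 2 with the upper bound $C(0.9)\le0.022177$ of [9] and monotonicity gives
$$0.132<\lim_{d\to1}\frac{C(d)}{1-d}<0.2218 .$$

### B. Tighter functionals

Lemma 4 ignores the possibility that a deleted run lies on the other side of a longer run. Inequality (5) ignores the dependence among the counts. In Lemma 6 a mark is predicted from one run length, and a word from two statistics. Refining any of these steps can only increase (8).

### C. Other bursts

We used bursts only in the Poisson realization, and only with uniform bits. Biased bursts would let the bias carry information. At fixed $d$, bursts of alternating bits should be easier to distinguish from stretches of short runs. Either variant requires a new version of Lemma 2.

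## VIII. Conclusion

We added an exchange penalty to the Drinea–Mitzenmacher functional and extended the functional to inputs that mix runs with random bursts. The exchange penalty alone improves the bounds of [8] at $d=0.75$, $0.8$, $0.85$, and $0.9$. Together with the bursts, it gives $C(d)>0.132(1-d)$ for every deletion probability below one.
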